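\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\slack}{\operatorname{slack}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zz}{\mathbb{Z}}

\title{Sharp Thresholds for Pairwise and Subset Spanners\\ by a Sheared Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coppersmith and Elkin [SODA '05] showed that any $O(n^{1/2})$ distances in an $n$-node graph, and hence all distances among $O(n^{1/4})$ terminals, are preserved \emph{exactly} by a subgraph on $O(n)$ edges. We prove that even polynomial additive error does not move these thresholds:
\begin{itemize}
\item For every constant $c_0$, we construct $n$-node graphs with $O(n^{1/4})$ terminals in which every subgraph on $c_0n$ edges increases a distance between terminals by $+\Omega(n^{1/6})$. Thus, at the threshold, the necessary error jumps from zero to polynomial. Previously only constant error was known to be necessary for $O(n^{1/2})$ pairs. The theorem implies both main results of Bodwin and Hoppenworth [FOCS '22].
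\item For $n^{1/2}\le p\le n^{19/33-\eps}$ demand pairs, we show that $\Omega(n^{4/5}p^{2/5})$ edges are needed even when $+n^{\Omega(\eps)}$ error is allowed. This is the Coppersmith--Elkin lower bound for exact preservation, with no loss.
\end{itemize}
Our construction replaces the obstacle product. We cut a single lattice into strips and reconnect its lines with a shear that depends on the digits of their indices. This stops a path from moving cheaply to a nearby parallel line, and it requires no extra demand pairs.
\end{abstract}

\section{Introduction}

A \emph{spanner} of a graph is a sparse subgraph with nearly the same shortest path distances. Spanners arose in distributed computing \cite{PU89} and are now a standard way to compress a network; see the survey \cite{survey}. All graphs in this paper are undirected and unweighted.

\begin{definition}[Additive Spanners]
A subgraph $H\subseteq G$ is a $+k$ additive spanner if $\dist_H(s,t)\le \dist_G(s,t)+k$ holds for every two nodes $s,t$.
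\end{definition}

Every $n$-node graph has a $+2$ spanner on $\widetilde O(n^{3/2})$ edges \cite{ACIM99} and a $+6$ spanner on $O(n^{4/3})$ edges \cite{BKMP10}. Abboud and Bodwin \cite{AB17} proved that polynomially sparser spanners need polynomial error. For spanners on $O(n)$ edges, Bodwin and Hoppenworth \cite{BH22} showed that the error can be $\Omega(n^{1/7})$. This was raised to $\Omega(n^{3/17})$ in \cite{BHVWX24}, and Tan and Zhang \cite{TZ23} gave an upper bound of $O(n^{0.403})$.

These bounds concern a subgraph that serves every pair of nodes. Often only a few distances matter.

\begin{definition}[Pairwise and Subset Spanners \cite{CE06,CGK13}]
Given demand pairs $P$, a subgraph $H\subseteq G$ is a $+k$ pairwise spanner if $\dist_H(s,t)\le\dist_G(s,t)+k$ for each $(s,t)\in P$. It is a subset spanner for the terminals $S$ if $P=S\times S$, and a distance preserver if $k=0$.
\end{definition}

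The exact case has a well-known threshold.

\begin{theorem}[\cite{CE06}]\label{thm:ce}~
\begin{itemize}
\item (Upper Bound) Any $p$ demand pairs have a distance preserver on $O(n+n^{1/2}p)$ edges. In particular, $O(n)$ edges suffice for $O(n^{1/2})$ pairs or $O(n^{1/4})$ terminals.
\item (Lower Bound) Neither exponent, $1/2$ or $1/4$, can be improved. For $n^{1/2}\le p\le n$, some sets of $p$ pairs need $\Omega(n^{4/5}p^{2/5})$ edges.
\end{itemize}
\end{theorem}

Additive error is known to help when there are many pairs. For example, there are $+6$ pairwise spanners on $\widetilde O(np^{1/4})$ edges \cite{Kav17} and $+2$ pairwise spanners on $O(n+n^{9/10}p^{2/5})$ edges \cite{CCTY26}. These bounds are superlinear once $p$ exceeds $n^{1/2}$, which leads to the following question:
\begin{center}
\emph{How many more distances can $O(n)$ edges serve if we allow $+k$ error?}
\end{center}
For constant $k$ this was asked in \cite{CE06,CGK13,AB16}, and Bodwin and Hoppenworth \cite{BH22} showed that the answer is ``only a constant factor more.'' However, their instance forcing error $k$ has $\Theta(k^{3/2}n^{1/2})$ demand pairs. It therefore leaves room for a smooth tradeoff in which error $k$ buys a factor of $k^{\Omega(1)}$ in the number of pairs. For instance, it does not rule out serving $n^{0.51}$ pairs with error $n^{0.01}$.

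\subsection{New Lower Bounds}

We show that there is no such tradeoff until the error reaches order $n^{1/6}$, even for subset spanners.

\begin{theorem}[First Main Result]\label{thm:main}
Fix a constant $c_0\ge 1$. For all large $n$ there is an $n$-node graph $G$ with a set $S$ of $O(n^{1/4})$ terminals such that every subgraph $H$ on at most $c_0n$ edges has
\[
\dist_H(s,t)\ge \dist_G(s,t)+\Omega(n^{1/6})\qquad\text{for some } s,t\in S.
\]
The implicit constants depend only on $c_0$.
\end{theorem}

Together with Theorem~\ref{thm:ce}, this settles the question for every $k=o(n^{1/6})$. Linear-size $+k$ spanners always exist for $p$ pairs if and only if $p=O(n^{1/2})$, and for $\sigma$ terminals if and only if $\sigma=O(n^{1/4})$. For a fixed large budget $c_0n$, multiplying the number of terminals by a constant takes the worst-case error from $0$ to $\Omega(n^{1/6})$.

Theorem~\ref{thm:main} implies both main results of \cite{BH22} with a single instance. It does not improve the $\Omega(n^{3/17})$ all-pairs bound of \cite{BHVWX24}, whose instance has polynomially more demand pairs.

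The same construction applies to denser spanners.

\begin{theorem}[Second Main Result]\label{thm:dense}
There is an absolute constant $\eps_0>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item For $n^{1/2}\le p\le n^{19/33}$, there is an $n$-node graph with at most $p$ demand pairs for which every subgraph on at most $\eps_0 n^{4/5}p^{2/5}$ edges has additive error at least
$\eps_0\, n^{1/6}\,(n^{1/2}/p)^{11/5}$.
\item For $n^{1/4}\le \sigma\le n^{13/46}$, there is an $n$-node graph with at most $\sigma$ terminals for which every subgraph on at most $\eps_0 n^{5/6}\sigma^{2/3}$ edges has additive error at least
$\eps_0\, n^{1/6}\,(n^{1/4}/\sigma)^{46/9}$.
\end{enumerate}
\end{theorem}

The error bounds are polynomial unless $p$ or $\sigma$ is within $n^{o(1)}$ of the top of its range. The size bound in part 1 is the one in Theorem~\ref{thm:ce}, which to our knowledge is still the best lower bound for \emph{exact} preservers in this range.

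\section{Technical Overview and Comparison to Prior Work}

\subsection{The Obstacle Product}

Previous lower bounds with polynomial error use the obstacle product \cite{AB17}. It starts from an outer graph with many unique shortest paths, subdivides each edge into a path of length about $k$, and replaces each node by a dense inner graph. A path in a sparse spanner must either lose one unit in each of many inner graphs or take a wrong subdivided edge.

The inner graphs must outweigh the subdivided edges, so each one carries $k^{\Omega(1)}$ paths. Two paths that meet in an inner graph part ways almost immediately, so the outer graph has degree $k^{\Omega(1)}$. In the lattices used as outer graphs, the ratio $p^2/n$ grows polynomially with the degree. This is the source of the extra demand pairs in the table below.

\begin{center}
\begin{tabular}{|llll|}
\hline
Error on $O(n)$ edges & Demands & Construction & Citation\\
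\hline
$+1$ & $O(n^{1/4})$ terminals & Lattice & \cite{CE06}\\
$+k$, for $k=O(n^{1/7})$ & $O(k^{3/2}n^{1/2})$ pairs & Obstacle product & \cite{BH22}\\
$+\Omega(n^{3/17})$ & all pairs & Obstacle product & \cite{BHVWX24}\\
$+\Omega(n^{1/6})$ & $O(n^{1/4})$ terminals & Sheared lattice & this paper\\
\hline
\end{tabular}
\end{center}

\subsection{Our Approach: Shearing a Lattice}

We begin with a Coppersmith--Elkin lattice, whose critical paths are all the lines in $c$ fixed directions. For constant $c$ it has $p=O(n^{1/2})$. It is easy to sparsify with small error: keep a small fraction of the lines, and let each path slide to a nearby parallel line.

To prevent sliding, we cut the lattice into $K$ vertical strips. Each line gets a \emph{rank}, and parallel lines of equal rank have indices that differ by a multiple of $K$. We reconnect a line across a cut by a long path, called a \emph{wire}, which moves it upward by an amount that depends on its rank. The length of a wire is a convex function of this shift.

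Each rank also has a \emph{price}, which one can think of as the number of edges that a unit of height is worth to paths of that rank. A lattice direction is a corner of a convex polygon, so it is optimal for a whole interval of prices. Parallel lines can therefore have different prices and still all be shortest paths. At a cut they prefer different wires, and using the wrong wire costs $K$.

Separating all ranks at every cut would need $K$ wires of length about $K^3$ on each path. We save a factor of $K$ by letting cut $j$ test only the last $i$ base-$4$ digits of the line index, where $4^i$ is the largest power of $4$ dividing $j$. A path that stays off its own line for $m$ consecutive cuts passes a test modulo a number larger than $m/4$, so it must have slid by $\Omega(m)$. Avoiding a damaged strip thus costs $\Omega(1)$ on average. The wires on a path have total length $O(K^3)$, so a lattice of side $O(K^3)$ outweighs them and $n=O(K^6)$.

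Lattices with a convex set of steps are from \cite{CE06}, and long connecting paths between dense pieces are from \cite{AB17}. The analysis by moves and a potential is modeled on \cite{BH22}. Overlapping paths that make threshold choices according to a slope parameter appear in the hopset and shortcut lower bounds of \cite{BH23,VXX24}, and \cite{VXX24} spreads the thresholds evenly for a purpose similar to that of our digit reversal. The new ingredients are the use of different prices for adjacent parallel lines and the schedule of divisibility tests.

\subsection{Future Directions}

We do not know whether the exponent $1/6$ is optimal. For $O(n^{1/4})$ terminals, the subset spanners of \cite{TZ23} give error $n^{3/8+\eps}$. The following heuristic, which is not a proof, suggests that $1/6$ is the limit of our method. In a lattice of side $N$, two of any $k$ neighboring lines have prices within $O(1/k)$, and exchanging one for the other should cost about $k+N/k^2$. This is $N^{1/3}$ when $k=N^{1/3}$. We have also not optimized the ranges of $p$ and $\sigma$ in Theorem~\ref{thm:dense}.

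\section{Construction Framework}

We write $[a,b]$ and $[a,b)$ for intervals of integers. From now on, all implicit constants are absolute. The construction has three parameters:
\[
\text{an integer } c\ge 1,\qquad \text{a prime } R \text{ with } 4c^2\le R\le 8c^3,\qquad K=4^h \text{ with } h\ge 1 .
\]

\subsection{The Base Lattice}

\paragraph{Lines.}
For each \emph{direction} $\tau\in[1,c]$, let
\[
\vec w_\tau=(R-\tau^2,\ \tau),\qquad I_\tau(z)=(R-\tau^2)z_2-\tau z_1\quad\text{for } z\in\zz^2 .
\]
A \emph{line} of direction $\tau$ is a set $z+\zz\vec w_\tau$, and its \emph{index} is $I_\tau(z)$. Since $R$ is a prime larger than $\tau$, the coordinates of $\vec w_\tau$ are coprime. So a line is determined by its direction and index. We also have
\begin{equation}\label{eq:det}
|I_\tau(\vec w_{\tau'})|=|\tau'-\tau|\,(R+\tau\tau')\le \tfrac54R\,|\tau'-\tau| .
\end{equation}

\paragraph{Ranks and Groups.}
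Consider a line of direction $\tau$ and index $I$, and write $I\bmod K=\sum_{q=0}^{h-1}a_q4^q$ with digits $a_q\in[0,3]$. Its \emph{rank} is
\[
\rho=(\tau-1)K+\sum_{q=0}^{h-1}a_q4^{h-1-q}\ \in[0,cK).
\]
For $i\in[0,h]$, its \emph{level-$i$ group} is $\lfloor\rho/4^{h-i}\rfloor\in[0,c4^i)$. Because the digits are reversed, two lines have the same level-$i$ group if and only if they have the same direction and their indices are congruent modulo $4^i$. Level-$h$ groups are ranks.

\paragraph{Prices and Cuts.}
Let $M=16RK$. For $j\in[1,K]$, let $i(j)$ be the largest $i$ such that $4^i$ divides $j$. The next two lemmas supply the numerical data of the construction. We prove them in Section~\ref{sec:spec}.

\begin{lemma}[Prices]\label{lem:prices}
There are integer multiples $0<\theta_0<\dots<\theta_{cK-1}\le 3c/R$ of $1/M$, and vectors $\vec\phi_\rho=(\eta_\rho,\theta_\rho)$ with $0\le\eta_\rho\le 1/R$, such that:
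\begin{enumerate}
\item If $u\in[0,h]$ and $4^u$ divides $\rho>0$, then $\theta_\rho-\theta_{\rho-1}\ge 2^u/M$.
\item If rank $\rho$ has direction $\tau$, then $\langle\vec\phi_\rho,\vec w_\tau\rangle=1$, and $\langle\vec\phi_\rho,\vec w_{\tau'}\rangle\le 1-|\tau'-\tau|/(4R)$ for all $\tau'$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Cuts]\label{lem:cuts}
For each $j\in[1,K]$ there are positive integers $D_j,L_j$ and an integer function $C_j$ on the level-$i(j)$ groups with the following properties. Write $\psi_{j,\rho}(g)=C_j(g)-\theta_\rho D_jg$.
\begin{enumerate}
\item $K$ divides $D_j$, and $L_j\ge K$. For all $g,\rho$, we have $0\le C_j(g)\le L_j$ and $\theta_\rho D_jg\le L_j$.
\item If $g$ is the level-$i(j)$ group of $\rho$ and $g'\ne g$, then $\psi_{j,\rho}(g')\ge\psi_{j,\rho}(g)+K$.
\item $D_K=2MK$, and $\psi_{K,\rho}(\rho')\ge\psi_{K,\rho}(\rho)+\frac{D_K}{2}|\theta_{\rho'}-\theta_\rho|$ for all ranks $\rho,\rho'$.
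\item $\sum_j c4^{i(j)}D_j\le 64cRK^3$ and $\sum_jL_j\le 192c^2K^3$.
\end{enumerate}
\end{lemma}

The data for $j=K$ will be used only to attach terminals.

\subsection{Composing the Core Graph $G$}

Set
\[
\omega=c^3RK^2,\qquad X=K\omega=c^3RK^3,\qquad Y=c^4K^3 .
\]
For $j\in[0,K-1]$, \emph{strip $j$} consists of the points $z\in\zz^2$ with $j\omega\le z_1<(j+1)\omega$. For $j\in[1,K-1]$, \emph{cut $j$} separates strip $j-1$ from strip $j$.

\paragraph{Canonical Paths.}
For each direction $\tau$ and each start point in $[0,R-\tau^2)\times[0,Y)$, we trace one \emph{canonical path}. From its current point $z$ it continues as follows.
\begin{itemize}
\item If $z+\vec w_\tau$ is in the same strip as $z$, it takes a \emph{lattice edge} to $z+\vec w_\tau$.
\item If $z+\vec w_\tau$ lies across cut $j$, let $g$ be the level-$i(j)$ group of the line $z+\zz\vec w_\tau$. The path takes a \emph{wire} from $z$ to $z+\vec w_\tau+(0,gD_j)$. This is a path with $1+L_j+C_j(g)$ edges whose internal nodes are new.
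\item If $z+\vec w_\tau$ lies to the right of the last strip, the path ends at $z$.
\end{itemize}
The \emph{core graph} $G$ is the union of the canonical paths. Its nodes in $\zz^2$ are \emph{lattice nodes}. The part of a canonical path inside one strip is a \emph{segment}. A subgraph \emph{breaks} a segment if it omits at least one of its edges.

A wire changes the index of a line by $(R-\tau^2)gD_j$, which is a multiple of $K$. So all segments of a canonical path have the same rank, which we call the rank of the path. Paths of equal rank receive equal shifts.

\begin{lemma}[Properties of the Core Graph]\label{lem:core}~
\begin{enumerate}
\item The number of canonical paths is between $\frac34cRY$ and $cRY$.
\item In each strip, distinct canonical paths of the same direction lie on distinct lines. Hence all segments are pairwise edge-disjoint.
\item Every lattice node has height in $[0,515Y)$, and $G$ has at most $900XY$ nodes.
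\item Every subgraph on at most $cXY/6$ edges breaks at least $K/2$ segments of some canonical path.
\end{enumerate}
\end{lemma}
\begin{proof}~
\begin{enumerate}
\item There are $Y\sum_\tau(R-\tau^2)$ paths, and $\tau^2\le R/4$.
\item In strip $0$, the first coordinates of two start points differ by less than $R-\tau^2$, so distinct start points lie on distinct lines. The map on indices induced by a cut preserves each residue class modulo $K$ and translates it. It is therefore injective. Segments of different directions use different edge vectors.
\item A path takes at most $2X/R$ lattice edges and wires. The vectors $\vec w_\tau$ thus raise it by at most $2cX/R=2Y$. By Lemma~\ref{lem:cuts}, the shifts raise it by at most $64cRK^3\le 512Y$. So there are at most $515XY$ lattice nodes. The wires add at most $cRY\cdot 2\sum_jL_j\le 384XY$ nodes.
\item Each segment has at least $(\omega-2R)/R\ge\omega/(2R)$ edges. So the subgraph contains at most $cRYK/3$ entire segments. This is less than half of the total, which is at least $\frac34cRYK$. Now average over the canonical paths. \qedhere
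\end{enumerate}
\end{proof}

\section{Analysis Framework}\label{sec:frame}

Fix a canonical path $\pi$ with direction $\tau$ and rank $\rho$. Write $\vec\phi=\vec\phi_\rho$ and $\psi_j=\psi_{j,\rho}$, and let $g_j$ be the level-$i(j)$ group of $\rho$. We compare other paths with $\pi$ through a potential. For a lattice node $z$ in strip $j$, let
\[
F(z)=\langle\vec\phi,z\rangle+\sum_{q=1}^{j}\big(L_q+\psi_q(g_q)\big).
\]

\begin{definition}[Moves and Slack]
A \emph{move} is a traversal of one lattice edge or one entire wire. It is \emph{forward} if it goes from left to right, and \emph{backward} otherwise. The \emph{slack} of a path $Q$ from a lattice node $z$ to a lattice node $z'$ is
\[
\slack(Q)=|Q|-\big(F(z')-F(z)\big).
\]
\end{definition}

A simple path in $G$ between lattice nodes is a sequence of moves, and its slack is the sum of their slacks.

\begin{lemma}[Slack of Moves]\label{lem:moves}~
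\begin{enumerate}
\item A forward lattice move of direction $\tau'$ has slack $0$ if $\tau'=\tau$, and at least $|\tau'-\tau|/(4R)$ otherwise.
\item A backward lattice move has slack at least $1$.
\item A forward move on a wire of cut $j$ has slack $0$ if the wire has group $g_j$, and at least $K$ otherwise.
\item A backward move on a wire has slack at least $K$.
\end{enumerate}
In particular, every move has nonnegative slack, and $\slack(\pi)=0$.
\end{lemma}
\begin{proof}
A lattice move along $\pm\vec w_{\tau'}$ has slack $1\mp\langle\vec\phi,\vec w_{\tau'}\rangle$. Parts 1 and 2 follow from Lemma~\ref{lem:prices}, since both vectors have nonnegative coordinates.

Going forward along a wire of cut $j$ with direction $\tau'$ and group $g$ increases $F$ by
\[
\langle\vec\phi,\vec w_{\tau'}\rangle+\theta_\rho D_jg+L_j+\psi_j(g_j).
\]
So the slack of this move is $(1-\langle\vec\phi,\vec w_{\tau'}\rangle)+\psi_j(g)-\psi_j(g_j)$. If $g=g_j$, then $\tau'=\tau$ and the slack is $0$. Otherwise it is at least $K$, by Lemma~\ref{lem:cuts}(2). Finally, the increase displayed above is nonnegative by Lemma~\ref{lem:cuts}(1). So the slack of the backward move is at least the length of the wire, which exceeds $L_j\ge K$.
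\end{proof}

\begin{definition}[Offset]
The \emph{offset} of a lattice node $z$ is $I_\tau(z)$ minus the index of the line followed by $\pi$ in the strip of $z$.
\end{definition}

\begin{lemma}[Paths of Small Slack]\label{lem:cross}
Let $Q$ be a simple path in $G$ from a lattice node of strip $0$ to a lattice node of strip $K-1$, with $\slack(Q)<K$. Then $Q$ crosses each cut exactly once, and:
\begin{enumerate}
\item Both ends of the wire used at cut $j$ have the same offset $\Delta_j$, which is divisible by $4^{i(j)}$.
\item If $\Delta_j=0$, then this wire is the wire of $\pi$.
\item If $\Delta_0$ and $\Delta_K$ are the offsets of the first and last nodes of $Q$, then
\[
\sum_{j=0}^{K-1}|\Delta_{j+1}-\Delta_j|\le 5R^2\cdot\slack(Q).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:moves}, $Q$ uses wires only forward, so it crosses each cut once, and its wire at cut $j$ has group $g_j$. This wire has the same direction and shift as the wire of $\pi$, so it preserves the offset. Equality of groups also says that the two line indices agree modulo $4^{i(j)}$. This proves part 1. Part 2 follows from Lemma~\ref{lem:core}(2).

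By \eqref{eq:det}, a lattice move of direction $\tau'$ changes the offset by at most $\frac54R|\tau'-\tau|$. By Lemma~\ref{lem:moves}, this is at most $5R^2$ times the slack of the move, whether it is forward or backward. Summing over the moves proves part 3.
\end{proof}

\section{Specifying the Construction}\label{sec:spec}

\subsection{Specifying the Prices}

Let $f(\tau)=2\tau/(R+\tau^2)$. The prices of direction $\tau$ will lie just above $f(\tau)$. We leave wider spaces at the boundaries of coarser groups, which lets the frequent low-level cuts use smaller shifts.

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
For $\rho=(\tau-1)K+v$ with $v\in[0,K)$, define
\[
\theta_\rho=\frac1M\left(\lceil Mf(\tau)\rceil+\sum_{u\ge0}2^u\left\lfloor\frac{v}{4^u}\right\rfloor\right),
\qquad
\eta_\rho=\frac{1-\tau\theta_\rho}{R-\tau^2}.
\]
The sum is at most $2v$. So $\theta_\rho=f(\tau)+\xi$ with $0\le\xi\le 2K/M=1/(8R)$, and in particular $\theta_\rho\le 3c/R$.

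For part 1, suppose that $4^u$ divides $\rho>0$. If $v>0$, then $4^u$ divides $v$. Passing from $v-1$ to $v$ raises the $u$th term of the sum by $2^u$ and lowers no term. If $v=0$, then $\tau\ge2$ and
\[
f(\tau)-f(\tau-1)=\frac{2\,(R-\tau(\tau-1))}{(R+\tau^2)(R+(\tau-1)^2)}\ge\frac{24}{25R}.
\]
Hence $\theta_\rho-\theta_{\rho-1}\ge 1/(2R)=8K/M\ge 2^u/M$. The case $u=0$ shows that the prices are increasing.

For part 2, the definition of $\eta_\rho$ gives $\langle\vec\phi_\rho,\vec w_\tau\rangle=1$. We have $\eta_\rho\ge0$ because $\tau\theta_\rho\le 3c^2/R<1$. Also
\[
\eta_\rho=\frac1{R+\tau^2}-\frac{\tau\xi}{R-\tau^2}\le\frac1R .
\]
Substituting this expression,
\begin{align*}
1-\langle\vec\phi_\rho,\vec w_{\tau'}\rangle
&=(\tau'-\tau)\big(\eta_\rho(\tau'+\tau)-\theta_\rho\big)\\
&=\frac{(\tau'-\tau)^2}{R+\tau^2}-(\tau'-\tau)\,\xi\left(1+\frac{\tau(\tau'+\tau)}{R-\tau^2}\right).
\end{align*}
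The last parenthesis is at most $2$, since $R\ge4c^2$. The whole expression is therefore at least
\[
\frac{(\tau'-\tau)^2}{2R}-\frac{|\tau'-\tau|}{4R}\ge\frac{|\tau'-\tau|}{4R}.\qedhere
\]
\end{proof}

\subsection{Specifying the Cuts}

\begin{proof}[Proof of Lemma~\ref{lem:cuts}]
Let $i=i(j)$ and $u=h-i$, so that group $g$ consists of the ranks in $[g4^u,(g+1)4^u)$. Define
\[
D_j=\frac{2MK}{2^u}=\frac{32RK^2}{2^u},\qquad
L_j=\frac{3c}{R}\cdot c4^iD_j=\frac{96c^2K^24^i}{2^u}.
\]
For $g\in[1,c4^i)$, let $\mu_g=\frac12(\theta_{g4^u-1}+\theta_{g4^u})$ be the midpoint between the prices of groups $g-1$ and $g$. Set
\[
C_j(0)=0,\qquad C_j(g)=C_j(g-1)+D_j\mu_g .
\]
These values are integers, because $2M\mu_g$ is an integer and $2^u$ divides $K$. Part 1 follows from $g<c4^i$ and the fact that all prices are at most $3c/R$.

For part 2, let $g$ be the group of $\rho$ and observe that
\[
\psi_{j,\rho}(g')-\psi_{j,\rho}(g'-1)=D_j(\mu_{g'}-\theta_\rho).
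\]
By Lemma~\ref{lem:prices}(1), the two prices defining $\mu_{g'}$ differ by at least $2^u/M$. So this increment is at least $D_j2^u/(2M)=K$ when $g'>g$, and at most $-K$ when $g'\le g$. Part 2 follows.

For part 3 we have $u=0$. If $\rho'>\rho$, then the increments from $\rho$ to $\rho'$ are all positive. The last one is $D_K(\mu_{\rho'}-\theta_\rho)\ge\frac{D_K}2(\theta_{\rho'}-\theta_\rho)$. The case $\rho'<\rho$ is symmetric.

For part 4, at most $K/4^i$ values of $j$ have $i(j)=i$. Hence
\[
\sum_j4^{i(j)}D_j\le\sum_{u\ge0}\frac{32RK^3}{2^u}=64RK^3,
\]
and both bounds follow.
\end{proof}

\subsection{Specifying the Terminals}\label{sec:terminals}

For subset spanners we must connect the canonical paths to few terminals, so that each path is identified by its two terminals. In this subsection, and in Section~\ref{sec:termerr}, we assume
\begin{equation}\label{eq:assume}
4c^3\le R\le 8c^3,\qquad K\ge 400R^2 .
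\end{equation}
Let $B=K^{3/2}=8^h$. For a canonical path $\pi$ of rank $\rho$, let $z^-(\pi)$ and $z^+(\pi)$ be its first and last nodes. We imagine applying one more shift $\rho D_K$, and divide the resulting height by $B$:
\[
z_2^+(\pi)+\rho D_K=B\cdot b(\pi)+r(\pi),\qquad r(\pi)\in[0,B).
\]
For each fixed rank and each fixed value of $b$, number the corresponding canonical paths $1,2,\dots$ arbitrarily. Let $a(\pi)$ be the number given to $\pi$.

We create one \emph{source} for each pair $(\rho,a(\pi))$ that occurs, and one \emph{sink} for each value $b(\pi)$ that occurs. Then a canonical path is determined by its source and sink, and all paths with a given source have the same rank. The terminal set $S$ consists of the sources and sinks.

Let $Z=\frac{3c}{R}\cdot515Y$ and $\Lambda=\lceil Z+\frac{3c}{R}B\rceil+K$. The graph $G^+$ is obtained from $G$ by adding two \emph{terminal wires}, with new internal nodes, for each canonical path $\pi$ of rank $\rho$:
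\begin{itemize}
\item one from its source to $z^-(\pi)$, of length $\Lambda+\lfloor\theta_\rho z_2^-(\pi)\rfloor$;
\item one from $z^+(\pi)$ to its sink, of length $\Lambda+C_K(\rho)-\lfloor\theta_\rho r(\pi)\rfloor$.
\end{itemize}
Every terminal wire has length at least $Z+K$.

\begin{lemma}[Properties of $G^+$]\label{lem:plus}
The graph $G^+$ has $O(XY)$ nodes, and $|S|=O(c^4K^{3/2})$.
\end{lemma}
\begin{proof}
Since $R\ge4c^3$, we have $\Lambda=O(c^2K^3)$. Also $C_K(\rho)\le L_K=O(c^2K^3)$. So the terminal wires add $O(cRY\cdot c^2K^3)=O(XY)$ nodes.

The shifted heights are less than $515Y+cKD_K=O(Y)$, so there are $O(Y/B)=O(c^4K^{3/2})$ sinks. To count sources, fix a rank and a value of $b$. The last nodes of the corresponding paths lie in a box with $R$ columns and $B$ rows. Their line indices thus lie in an interval of length at most $R(B+c)$. These indices are distinct and congruent modulo $K$, so there are at most $R(B+c)/K+1=O(RB/K)$ of them. There are $cK$ ranks, and hence $O(cRB)=O(c^4K^{3/2})$ sources.
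\end{proof}

\section{Completing the Analysis}

Let $\pi$ be a canonical path and let $H$ be a subgraph that breaks at least $K/2$ of its segments. We use the potential and offsets of Section~\ref{sec:frame} for this $\pi$.

\subsection{Lower Bounding the Error in the Core}

The divisibility tests enter through the following fact.

\begin{lemma}\label{lem:ruler}
Let $\Delta_0,\dots,\Delta_K$ be integers such that $\Delta_0=\Delta_K=0$ and $4^{i(j)}$ divides $\Delta_j$ for $j\in[1,K-1]$. Then at most $2\sum_j|\Delta_{j+1}-\Delta_j|$ of them are nonzero.
\end{lemma}
\begin{proof}
Take a maximal run of $m$ consecutive nonzero terms, and choose $i$ with $4^i\le m<4^{i+1}$. Some position $j$ in the run is a multiple of $4^i$, so $|\Delta_j|\ge4^i>m/4$. The sequence is zero just before and just after the run. The $m+1$ differences that involve the run therefore have absolute values summing to more than $m/2$. Different runs involve different differences.
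\end{proof}

\begin{lemma}\label{lem:gap}
Every simple path $Q$ in $H\cap G$ from the first node of $\pi$ to its last node satisfies
\[
|Q|-|\pi|=\slack(Q)\ge \frac{K}{50R^2}.
\]
\end{lemma}
\begin{proof}
The equality holds because $\slack(\pi)=0$. Let $e=\slack(Q)$. We may assume $e<K$, so Lemma~\ref{lem:cross} applies with $\Delta_0=\Delta_K=0$. By Lemma~\ref{lem:ruler}, at most $10R^2e$ of the offsets $\Delta_j$ are nonzero. So at most $20R^2e$ strips $j$ have $\Delta_j\ne0$ or $\Delta_{j+1}\ne0$.

In any other strip, Lemma~\ref{lem:cross}(2) shows that the piece of $Q$ has the same endpoints as the segment of $\pi$. The slack of this piece is the difference of their lengths, which is an integer. It is zero only if every move is forward in direction $\tau$, and then the piece equals the segment. So the slack is at least $1$ if the segment is broken, and there are at most $e$ such strips. Counting the broken segments gives $K/2\le(20R^2+1)e$, which implies the bound.
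\end{proof}

\subsection{Lower Bounding the Error Between Terminals}\label{sec:termerr}

\begin{lemma}\label{lem:termgap}
Assume \eqref{eq:assume}, let $H\subseteq G^+$, and let $s,t$ be the source and sink of $\pi$. Then
\[
\dist_H(s,t)\ge\dist_{G^+}(s,t)+\frac K{100R^2}.
\]
\end{lemma}
\begin{proof}
Let $\hat\pi$ be $\pi$ together with its two terminal wires. Suppose for contradiction that $H$ contains a simple $s\leadsto t$ path $Q$ with $|Q|<|\hat\pi|+K/(100R^2)$. This path begins with the source wire of a canonical path $\pi'$ that has source $s$. It ends with the sink wire of a canonical path $\pi''$ that has sink $t$. Let $Q_0$ be the part between these wires. Then
\[
|Q|=\alpha(\pi')+\slack(Q_0)+\beta(\pi''),\qquad |\hat\pi|=\alpha(\pi)+\beta(\pi),
\]
where $\alpha(\cdot)$ is the length of the source wire minus $F(z^-(\cdot))$, and $\beta(\cdot)$ is the length of the sink wire plus $F(z^+(\cdot))$. We bound the three terms in turn.

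\emph{The source.} All paths with source $s$ have rank $\rho$, and $0\le\eta_\rho z_1^-<1$. So their $\alpha$-values satisfy $\Lambda-2<\alpha\le\Lambda$. In particular $\alpha(\pi')-\alpha(\pi)>-2$.

\emph{The sink.} Let $\pi''$ have rank $\rho''$, and write $r''=r(\pi'')$. Substituting $z_2^+(\pi'')=B\,b(\pi)+r''-\rho''D_K$ gives
\[
\beta(\pi'')=\gamma+\psi_K(\rho'')+(\theta_\rho-\theta_{\rho''})\,r''+\zeta .
\]
Here $\gamma$ is the same for all paths with sink $t$. The term $\zeta$ satisfies $0\le\zeta<2$; it accounts for the floor and for the first coordinate of $z^+(\pi'')$, which lies in $[X-R,X)$. If $\rho''=\rho$, then $\beta(\pi'')-\beta(\pi)>-2$. Otherwise, Lemma~\ref{lem:cuts}(3) and $B\le D_K/4$ give
\[
\beta(\pi'')-\beta(\pi)>\left(\frac{D_K}2-B\right)|\theta_{\rho''}-\theta_\rho|-2\ge\frac{D_K}{4M}-2=\frac K2-2 .
\]

\emph{The middle.} The path $Q_0$ consists of moves in $G$ and detours through other terminals. A detour uses two terminal wires, so its length is at least $2(Z+K)$. It joins two first nodes or two last nodes of canonical paths, whose potentials differ by at most $Z+1$. Thus each detour has slack at least $K$, and $\slack(Q_0)\ge0$.

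By \eqref{eq:assume} we have $4\le K/(100R^2)$. Our assumption on $|Q|$ now forces $\rho''=\rho$ and $\slack(Q_0)<K/(50R^2)$. In particular $Q_0$ has no detours, so it lies in $G$. By Lemma~\ref{lem:cross}(3), the offsets of its two ends differ by less than $K$. Both offsets are multiples of $K$, since $\pi'$ and $\pi''$ have rank $\rho$. So they are equal.

The offset is constant along $\pi'$, because $\pi'$ receives the same shifts as $\pi$. Hence $\pi'$ and $\pi''$ lie on the same line in the last strip, and $\pi'=\pi''$ by Lemma~\ref{lem:core}(2). This path has source $s$ and sink $t$, so it is $\pi$. Thus $Q_0$ joins the ends of $\pi$ with slack less than $K/(50R^2)$, contradicting Lemma~\ref{lem:gap}.
\end{proof}

\subsection{Finishing the Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\delta>0$ be a small absolute constant, and choose $\eps_0$ small in terms of $\delta$. We pad all graphs to exactly $n$ nodes by attaching a pendant path, which changes no relevant distance. The required primes exist by Bertrand's postulate. Recall that $XY=c^7RK^6$.

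\emph{Part 1.} Let $x=p^2/n$ and $c=\lfloor\delta x^{1/5}\rfloor$. If $c=0$, then the edge budget $\eps_0nx^{1/5}$ is less than $n-1$, and a path with its two ends as the demand pair is a suitable instance. Otherwise, choose a prime $R\in[4c^2,8c^2]$, and let $K$ be the largest power of $4$ with $900XY\le n$. Since $p\le n^{19/33}$ gives $c^{33}\le n$, such a $K\ge4$ exists for large $n$. We have $XY=\Theta(n)$ and $K=\Theta(n^{1/6}c^{-3/2})$.

Take the core graph, with the two ends of each canonical path as a demand pair. The number of pairs is at most
\[
cRY=\sqrt{c^3R\cdot XY}\le\sqrt{8c^5n}\le p .
\]
The edge budget $\eps_0n^{4/5}p^{2/5}=\eps_0nx^{1/5}$ is at most $cXY/6$. By Lemmas~\ref{lem:core}(4) and \ref{lem:gap}, any subgraph within this budget has error at least
\[
\frac K{50R^2}=\Omega\big(n^{1/6}c^{-11/2}\big)=\Omega\big(n^{1/6}(n^{1/2}/p)^{11/5}\big).
\]

\emph{Part 2.} Let $x=\sigma^4/n$ and $c=\lfloor\delta x^{1/6}\rfloor$. The case $c=0$ is handled as before. Otherwise, choose a prime $R\in[4c^3,8c^3]$, and let $K$ be the largest power of $4$ for which the $O(XY)$ node bound of Lemma~\ref{lem:plus} is at most $n$. Then $XY=\Theta(n)$ and $K=\Theta(n^{1/6}c^{-5/3})$. Since $\sigma\le n^{13/46}$ gives $c^{46}\le\delta^{46}n$, we have $K=\Omega(\delta^{-23/3}c^6)$. So \eqref{eq:assume} holds for small $\delta$.

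Take the graph $G^+$. The number of terminals is
\[
O(c^4K^{3/2})=O(c^{3/2}n^{1/4})=O(\delta^{3/2}\sigma),
\]
which is at most $\sigma$. The edge budget $\eps_0n^{5/6}\sigma^{2/3}=\eps_0nx^{1/6}$ is at most $cXY/6$. By Lemmas~\ref{lem:core}(4) and \ref{lem:termgap}, any subgraph within this budget has error at least
\[
\frac K{100R^2}=\Omega\big(n^{1/6}c^{-23/3}\big)=\Omega\big(n^{1/6}(n^{1/4}/\sigma)^{46/9}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply part 2 of Theorem~\ref{thm:dense} with $\sigma=\lceil(c_0/\eps_0)^{3/2}n^{1/4}\rceil$. The edge budget is then at least $c_0n$, and the error is at least $n^{1/6}$ times a positive constant depending only on $c_0$.
\end{proof}

\end{document}
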